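\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[An elementary consistency proof]{Lattice points on circles and the
Boltzmann equation: an elementary proof of consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The Boltzmann equation $\partial_t f+v\cdot\nabla_x f=Q(f,f)$ governs the
density $f(x,v,t)$ of a rarefied gas (see~\cite{CIP}). The collision
operator $Q$ acts on the velocity alone, so we suppress $x$ and $t$.
Throughout, velocities lie in $\R^2$. A collision between $v$ and
$v_*=v+2w$ produces the velocities
\[
v'=v+w+|w|u,\qquad v_*'=v+w-|w|u,
\]
where $u\in S^1$. Let $\theta$ be the angle from $w$ to $u$, let $q$ be the
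cross section, and put
\[
g_v(w,u)=\bigl(f(v')f(v_*')-f(v)f(v_*)\bigr)\,q(|w|,\cos\theta).
\]
The bracket vanishes at $w=0$, and we take $g_v(0,u)=0$. Then
\begin{equation}\label{eq:Q}
Q(f,f)(v)=4\int_{\R^2}G_v(w)\,dw,\qquad
G_v(w)=\int_{S^1}g_v(w,u)\,d\sigma(u),
\end{equation}
where $\sigma$ is arc length normalized to have mass one.

A discrete velocity model admits only collisions within a discrete set of
velocities, here $h\Z^2$. If $v\in h\Z^2$, $w=h\zeta$ and
$u=\zeta'/|\zeta'|$, where $\zeta,\zeta'\in\Z^2$ and $|\zeta|=|\zeta'|$,
then all four velocities belong to $h\Z^2$. Write $r(n)$ for the number of
$\zeta\in\Z^2$ with $|\zeta|^2=n$. Replacing the integrals in~\eqref{eq:Q}
by a Riemann sum and an average gives
\begin{equation}\label{eq:Qh}
\begin{split}
Q^h(f,f)(v)&=(2h)^2\sum_{\zeta\in\Z^2\setminus\{0\}}G^h_v(h\zeta),\\
G^h_v(h\zeta)&=\frac1{r(|\zeta|^2)}
\sum_{\substack{\zeta'\in\Z^2\\|\zeta'|=|\zeta|}}
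g_v\Bigl(h\zeta,\frac{\zeta'}{|\zeta'|}\Bigr).
\end{split}
\end{equation}
These formulas make sense for every $v\in\R^2$. We write $Q_R$ and $Q_R^h$
for the operators truncated to $|w|\le R$ and $|h\zeta|\le R$.

The model is called {\em consistent} if $Q^h$ tends to $Q$ as $h\to0$.
Palczewski, Schneider and Bobylev~\cite{PSB} established consistency in
dimensions three and higher. The plane was treated by Fainsilber, Kurlberg
and Wennberg~\cite{FKW}, who reduced the question to cancellation in the
exponential sums
\[
S(n,k)=\sum_{\zeta\in\Z^2,\ |\zeta|^2=n}e^{ik\arg\zeta},\qquad k\ne0 .
\]
To find this cancellation they factor $S(n,k)$ over the primes, apply the
Halberstam--Richert inequality, and invoke Kubilius' prime number theorem
for Gaussian primes in sectors~\cite{Kub}.

We keep the reduction, but need none of these three steps. The sums
$S(n,k)$ are bounded in mean square, as one sees by taking out the greatest
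common divisor of two points on a circle. They also vanish for almost all
$n$, because almost all circles contain no lattice points. By the
Cauchy--Schwarz inequality, their mean absolute value tends to zero. This
gives the theorem of~\cite{FKW}, with continuity in place of smoothness.

\begin{thm}\label{th:main}
Suppose that $g_v$ is continuous on $\R^2\times S^1$.
\begin{enumerate}
\item[(a)] For every $R>0$, $Q^h_R(f,f)(v)\to Q_R(f,f)(v)$ as $h\to0$.
Hence, if $g_v$ is integrable and $\varepsilon>0$, there is an $R$ such
that
\[
|Q(f,f)(v)-Q^h_R(f,f)(v)|\le\varepsilon
\quad\text{for all sufficiently small }h.
\]
\item[(b)] If $|g_v(w,u)|\le\Phi(|w|)$, where
$\Phi:[0,\infty)\to[0,\infty)$ is nonincreasing and
$\int_0^\infty\Phi(t)\,t\,dt<\infty$, then
\[
|Q(f,f)(v)-Q^h(f,f)(v)|\to0\quad\text{as }h\to0 .
\]
\end{enumerate}
The limit in {\rm(a)} is uniform over any set of $v$ for which the $g_v$
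are equicontinuous on compact sets. So is the limit in {\rm(b)}, if one
$\Phi$ serves for all these $v$.
\end{thm}

Part (b) is \cite[Theorem~1]{FKW}, where $g_v$ is taken to be $C^2$. Decay
at infinity, without which $Q$ and $Q^h$ need not be defined, is an
informal standing assumption there. Part (a) contains the precise version
\cite[Theorem~8]{FKW}, which concerns $Q_R^h$ and assumes that $g_v$ is
$C^1$ in $w$, $C^2$ in $\theta$, and integrable against $1+|w|^2$. (Since
$g_v(0,u)=0$, continuity in $(w,u)$ and in $(w,\theta)$ are equivalent.)

Section~\ref{sec:background} collects three elementary facts,
Section~\ref{sec:equi} deduces the estimate for $S(n,k)$, and
Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:remarks}, on
which the proof does not depend, discusses the hypotheses and the rate of
convergence.

The earlier proof is summarized, with numerical experiments,
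in~\cite{FKW2}. Marmon~\cite{Mar} adapted its number theory to the
hexagonal lattice, and Dias~\cite{Dias} studied the angular distribution in
other quadratic fields. Both rely on the distribution of primes in angle.

\section{Number theoretic background}\label{sec:background}

We identify $\R^2$ with $\C$ and $\Z^2$ with $\Z[i]$. The letters
$a,a',b,z,z'$ denote nonzero Gaussian integers, $n$ is a positive integer,
and $p$ is a rational prime. For $x\in\C\setminus\{0\}$ put
$\chi_k(x)=(x/|x|)^k$.

\subsection{Most circles are empty}

Let $B(X)$ be the number of $n\le X$ with $r(n)>0$. Landau~\cite{Lan} found
the asymptotic behaviour of $B(X)$. We need only the following weak
statement, and recall the standard proof.

\begin{lemma}\label{lem:sparse}
$B(X)/X\to0$ as $X\to\infty$.
\end{lemma}

\begin{proof}
Let $p\equiv3\pmod4$. Since $-1$ is not a square modulo $p$, a sum of two
squares that is divisible by $p$ is divisible by $p^2$. Sums of two squares
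therefore avoid $p-1$ residue classes modulo $p^2$. By the Chinese
remainder theorem, for any finite set $P$ of such primes,
\[
\limsup_{X\to\infty}\frac{B(X)}X\le
\prod_{p\in P}\Bigl(1-\frac{p-1}{p^2}\Bigr)\le
\exp\Bigl(-\sum_{p\in P}\frac1{2p}\Bigr).
\]
It remains to see that $\sum_{p\equiv3\,(4)}1/p$ diverges. For $s>1$, Euler
products give
\[
\prod_{p\equiv3\,(4)}\frac{1+p^{-s}}{1-p^{-s}}
=\frac{1+3^{-s}+5^{-s}+\cdots}{1-3^{-s}+5^{-s}-\cdots}\,.
\]
The last denominator lies in $(0,1)$, so the right side tends to infinity
as $s\downarrow1$. The left side would stay bounded if the series
converged.
\end{proof}

\subsection{Pairs of points on a circle}

The ring $\Z[i]$ is Euclidean and has four units \cite[Ch.~XII]{HW}. Let
$\mathcal A$ be the set of coprime pairs $(a,a')$ with $|a|=|a'|$.

\begin{lemma}\label{lem:pairs}
Every pair $(z,z')$ with $|z|=|z'|$ can be written in exactly four ways as
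$(ab,a'b)$ with $(a,a')\in\mathcal A$. For each $a$, at most four $a'$
satisfy $(a,a')\in\mathcal A$.
\end{lemma}

\begin{proof}
The quotients $z/b$ and $z'/b$ are coprime Gaussian integers exactly when
$b$ is one of the four greatest common divisors of $z$ and $z'$. If
$(a,a')\in\mathcal A$, then $a'$ divides $|a'|^2=a\bar a$, and hence divides
$\bar a$. The quotient $\bar a/a'$ has modulus one, so it is a unit.
\end{proof}

\subsection{Sums over discs}

There are $8m$ lattice points whose larger coordinate in absolute value is
$m\ge1$, and each has modulus at least $m$. Thus
\begin{equation}\label{eq:count}
\sum_{|b|\le T}\frac1{|b|}\le8T,\qquad\text{and so}\qquad
\sum_{|b|\le T}1\le8T^2 .
\end{equation}

\begin{lemma}\label{lem:disc}
If $k\ne0$ and $T\ge1$, then
$\bigl|\sum_{|b|\le T}\chi_k(b)\bigr|\le22|k|T$.
\end{lemma}

\begin{proof}
We compare the sum with $\int_{|x|\le T}\chi_k(x)\,dx=0$. For $x$ in the
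unit square centered at $b$,
\[
|\chi_k(x)-\chi_k(b)|\le|k|\,\Bigl|\frac x{|x|}-\frac b{|b|}\Bigr|
\le\frac{2|k|\,|x-b|}{|b|}\le\frac{\sqrt2\,|k|}{|b|}\,.
\]
By~\eqref{eq:count}, the sum is therefore within $12|k|T$ of the integral
of $\chi_k$ over the union of these squares. This union agrees with the
disc $|x|\le T$ outside the square centered at $0$ and the annulus
$\bigl||x|-T\bigr|\le1/\sqrt2$. Those two sets have total area
$1+2\sqrt2\,\pi T\le10T$.
\end{proof}

\section{Equidistribution on average}\label{sec:equi}

The sums $S(n,k)=\sum_{|z|^2=n}\chi_k(z)$ are real, since each circle is
invariant under conjugation.

\begin{prop}\label{prop:equi}
For $k\ne0$ and $X\ge1$,
\begin{equation}\label{eq:second}
\sum_{n\le X}S(n,k)^2\le352\,|k|\,X .
\end{equation}
Consequently $X^{-1}\sum_{n\le X}|S(n,k)|\to0$ as $X\to\infty$.
\end{prop}

{\em Remark:} The second assertion is the qualitative form of
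\cite[Proposition~6]{FKW}. The method of that paper goes back to K\'atai
and K\"ornyei~\cite{KK} and to Erd\H os and Hall~\cite{EH}, whose finer
results on the discrepancy of almost all nonempty circles are not recovered
here.

The ingredients of our argument are classical. For fixed $k$,
\eqref{eq:second} is an instance of the Rankin--Selberg bound~\cite{Ran}
for cusp forms. Lemma~\ref{lem:pairs} amounts to the usual parametrization
of lattice rectangles, which Faou, Germain and Hani~\cite{FGH} use for
resonant sums without the weight $1/r(n)$. Combining a mean square estimate
with a sieve is in the spirit of Hooley's work on roots of
congruences~\cite{Hoo}. What we add is the observation that these
ingredients suffice for consistency.

\begin{proof}
Put $T=\sqrt X$. We have $\chi_k(ab)\chi_k(a'b)=\chi_k(aa')\chi_{2k}(b)$,
so the first part of Lemma~\ref{lem:pairs} gives
\[
\sum_{n\le X}S(n,k)^2=\sum_{|z|=|z'|\le T}\chi_k(z)\chi_k(z')
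=\frac14\sum_{\substack{(a,a')\in\mathcal A\\|a|\le T}}\chi_k(aa')
\sum_{|b|\le T/|a|}\chi_{2k}(b).
\]
By Lemma~\ref{lem:disc}, the inner sum has modulus at most $44|k|T/|a|$.
Each $a$ occurs with at most four $a'$, so by~\eqref{eq:count} the whole
expression is at most
\[
44|k|T\sum_{|a|\le T}\frac1{|a|}\le352\,|k|\,T^2 .
\]
This is~\eqref{eq:second}. Since $S(n,k)=0$ when $r(n)=0$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:first}
\frac1X\sum_{n\le X}|S(n,k)|\le
\Bigl(352\,|k|\,\frac{B(X)}X\Bigr)^{1/2},
\end{equation}
which tends to zero by Lemma~\ref{lem:sparse}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Fix $R>0$, and let $A$ be a bound for $|g_v|$ on the compact set
$K=\{|w|\le R\}\times S^1$. Since $G_v$ is continuous, the Riemann sums
$(2h)^2\sum_{0<|h\zeta|\le R}G_v(h\zeta)$ converge to $Q_R(f,f)(v)$. For
(a) it is thus enough to show that
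\[
E_h=h^2\sum_{0<|h\zeta|\le R}\bigl|G^h_v(h\zeta)-G_v(h\zeta)\bigr|\to0 .
\]

Let $\delta>0$. As $g_v$ is uniformly continuous on $K$, Fej\'er's theorem
gives an $M$ for which the Fej\'er mean of $g_v$ in the variable $u$
satisfies
\[
\Bigl|g_v(w,u)-\sum_{|k|\le M}c_k(w)u^k\Bigr|\le\delta\quad\text{on }K.
\]
Here $c_0=G_v$ and $|c_k|\le A$. Take $w=h\zeta$ and $n=|\zeta|^2$, and
average over $u=\zeta'/|\zeta'|$ with $|\zeta'|^2=n$. This gives
\[
\bigl|G^h_v(h\zeta)-G_v(h\zeta)\bigr|\le
\delta+A\sum_{0<|k|\le M}\frac{|S(n,k)|}{r(n)}\,.
\]
Each $n$ arises from exactly $r(n)$ points $\zeta$. Summing over $\zeta$
and using~\eqref{eq:count}, we obtain, with $X=(R/h)^2$,
\[
E_h\le8R^2\delta+AR^2\sum_{0<|k|\le M}\frac1X\sum_{n\le X}|S(n,k)| .
\]
By Proposition~\ref{prop:equi}, $\limsup_{h\to0}E_h\le8R^2\delta$. Since
$\delta$ is arbitrary, $E_h\to0$. The second assertion of (a) follows
because $Q_R(f,f)(v)\to Q(f,f)(v)$ as $R\to\infty$ when $g_v$ is
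integrable.

For (b), let $h\le1$ and $R\ge2$. If $|h\zeta|>R$, then every $x$ in the
square of side $h$ centered at $h\zeta$ satisfies $|x|>R-1$ and
$|G_v^h(h\zeta)|\le\Phi(|h\zeta|)\le\Phi(|x|-1)$. Hence both
$|Q^h(f,f)(v)-Q^h_R(f,f)(v)|$ and $|Q(f,f)(v)-Q_R(f,f)(v)|$ are at most
\[
4\int_{|x|>R-1}\Phi(|x|-1)\,dx .
\]
This bound does not depend on $h$ and tends to zero as $R\to\infty$, so (b)
follows from (a).

Finally, $g_v$ entered the estimates only through $\Phi$, $A$ and its
modulus of continuity on $K$. The latter also controls $A$, since
$g_v(0,u)=0$. This proves the uniformity in $v$. \qed

\section{Some remarks}\label{sec:remarks}

The majorant $\Phi$ served only to make the tails small, and any other
decay condition with that effect would do. Indeed, if $g_v$ is continuous
and integrable and the series~\eqref{eq:Qh} converges, then (a) shows that
consistency at $v$ is {\em equivalent} to
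\[
\lim_{R\to\infty}\limsup_{h\to0}|Q^h(f,f)(v)-Q^h_R(f,f)(v)|=0 .
\]

As an example, let $f$ and $q$ be continuous, with
$|q|\le C(1+|w|)^\kappa$ and $|f(v)|\le C(1+|v|)^{-\kappa-s}$ for some
$\kappa\ge0$ and $s>2$. Since $|v-v_*|=|v'-v_*'|=2|w|$, each of these two
pairs contains a velocity of modulus at least $|w|$. We may therefore take
$\Phi(t)=2C^3(1+t)^{-s}$ for all $v$. Moreover, $f$ is bounded and
uniformly continuous, so the $g_v$ are equicontinuous on compact sets. Thus
$\sup_{v\in h\Z^2}|Q(f,f)(v)-Q^h(f,f)(v)|\to0$.

We close with the rate of convergence. For fixed $R$, the estimates
of~\cite{FKW} give an error $(\log\frac1h)^{-(1-2/\pi)+o(1)}$, where
$1-2/\pi\approx0.36$. Inserting Landau's bound $B(X)\ll X/\sqrt{\log X}$
in~\eqref{eq:first} gives only the exponent $1/4$. If one is willing to use
multiplicativity, however, \eqref{eq:second} improves on the earlier rate,
still without any theorem on primes in sectors. For this purpose alone we
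quote the Halberstam--Richert inequality (\cite{HR}, see also
\cite[Theorem~01]{HT}): if $F$ is multiplicative and
$0\le F(p^\nu)\le\nu+1$ for all prime powers, then for $X\ge3$
\begin{equation}\label{eq:HR}
\sum_{n\le X}F(n)\ll\frac X{\log X}
\exp\Bigl(\sum_{p\le X}\frac{F(p)}p\Bigr),
\end{equation}
with an absolute implied constant.

\begin{prop}
If $g_v$ is a $C^2$ function of $(w,u)$, or of $(w,\theta)$, then for fixed
$R$ and $h\to0$,
\[
Q^h_R(f,f)(v)-Q_R(f,f)(v)=O\bigl((\log\tfrac1h)^{-1/2}\bigr).
\]
\end{prop}

\begin{proof}
Put $F_k(n)=S(n,k)^2/(4r(n))$ if $r(n)>0$, and $F_k(n)=0$ otherwise. We
first show that, for $k\ne0$ and $X\ge3$,
\begin{equation}\label{eq:F}
\sum_{n\le X}F_k(n)\ll|k|^{1/2}X(\log X)^{-1/2}.
\end{equation}
If $4\nmid k$, then $S(n,k)=0$ by the symmetry $z\mapsto iz$. If $4\mid k$,
then $\lambda(n)=S(n,k)/4$ and $r(n)/4$ are multiplicative by unique
factorization, and so is $F_k$. Also $F_k(p^\nu)\le r(p^\nu)/4\le\nu+1$.
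For odd $p$ we have $r(p)\in\{0,8\}$, so $2F_k(p)=\lambda(p)^2\le4$. Let
$s=1+1/\log X$. Chebyshev's bound $\sum_{p\le X}(\log p)/p\ll\log X$ gives
$\sum_{p\le X}(p^{-1}-p^{-s})\ll1$, and therefore
\[
\exp\Bigl(2\sum_{p\le X}\frac{F_k(p)}p\Bigr)\ll
\prod_p\Bigl(1+\frac{\lambda(p)^2}{p^s}\Bigr)\le
\sum_n\frac{\lambda(n)^2}{n^s}\ll|k|\log X .
\]
The last step is partial summation in~\eqref{eq:second}. Now \eqref{eq:F}
follows from~\eqref{eq:HR}.

The function $\gamma(t,\alpha,\beta)=g_v(te^{i\alpha},e^{i\beta})$ has
bounded derivatives up to order two for $0<t\le R$. Let $\gamma_1$ be its
mean over $\beta$, and let $\gamma_2$ be the mean of $\gamma-\gamma_1$ over
$\alpha$. Then
\[
\gamma=\gamma_1(t,\alpha)+\gamma_2(t,\beta)
+\sum_{l\ne0,\ k\ne0}c_{lk}(t)\,e^{il\alpha+ik\beta}.
\]
The sum defining $Q^h_R$ treats $\zeta$ and $\zeta'$ symmetrically, so
$\gamma_1$ and $\gamma_2$ both contribute ordinary Riemann sums. By the
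comparison used for Lemma~\ref{lem:disc}, these lie within $O(h)$ of the
corresponding integrals, which are $Q_R(f,f)(v)$ and $0$. On a nonempty
circle $|\zeta|^2=n$, the remaining terms contribute $(2h)^2$ times
\[
\frac1{r(n)}\sum_{l\ne0,\ k\ne0}c_{lk}(h\sqrt n)\,S(n,l)S(n,k).
\]
By Cauchy--Schwarz, this expression has modulus at most
\[
4\Bigl(\sum_{l,k}\bigl|lk\,c_{lk}(h\sqrt n)\bigr|^2\Bigr)^{1/2}
\sum_{k\ne0}\frac{F_k(n)}{k^2}\,.
\]
The square root is at most $\sup|\partial_\alpha\partial_\beta\gamma|$, by
Parseval's identity. Summing over $n\le(R/h)^2$ and using~\eqref{eq:F}
completes the proof, since $\sum_{k\ne0}|k|^{-3/2}$ converges.
\end{proof}

\end{document}
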